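\documentclass[12pt]{amsart}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\begin{abstract}
We give a short proof of Knox's theorem that bounds on the Ricci curvatures of $M$ and $\partial M$, the mean curvature, the diameter and the injectivity radii make a class of Riemannian manifolds with boundary precompact in $W^{1,p}$ for every $p<\infty$.

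The Riccati equation shows that the double of $M$ is uniformly $C^0$-close to Euclidean space in Fermi coordinates. Bochner's formula and an induction on scales then produce harmonic charts of a definite size on the double. Every elliptic estimate in the proof is an interior estimate, and no blow-up limit is taken at the boundary.
\end{abstract}

\title[A Short Proof of a Compactness Theorem]{A Short Proof of the Compactness Theorem for Riemannian Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C23, 58J05}
\keywords{Manifolds with boundary, Cheeger--Gromov convergence, doubling, harmonic coordinates, Bochner formula.}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of a compactness theorem of Knox \cite{Knox}. For $n\ge2$ and positive constants $K_0,i_0,D_0,H_0$, let $\mathcal A^{bdd}$ be the class of smooth, compact, connected Riemannian $n$-manifolds with nonempty boundary such that
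\begin{gather*}
|\Ric_M|\le K_0,\quad |\Ric_{\partial M}|\le K_0,\quad |H|\le H_0,\quad \diam(M)\le D_0,\\
i_M\ge i_0,\quad i_{\partial M}\ge i_0,\quad i_b\ge i_0.
\end{gather*}
Here $H$ is the mean curvature of $\partial M$ and $i_{\partial M}$ is its intrinsic injectivity radius. The condition $i_b\ge i_0$ says that the normal exponential map embeds $\partial M\times[0,i_0)$. With $\tau$ the distance to $\partial M$, the condition $i_M\ge i_0$ says that $\inj(x)\ge\min\{i_0,\tau(x)\}$. The reading $\inj(x)\ge i_0\tau(x)$ serves equally well, since we only use a uniform lower bound for $\inj$ on each set $\{\tau\ge s\}$, $s>0$.

Kodani \cite{Kodani} obtained Lipschitz precompactness for convex boundaries under sectional curvature bounds. Anderson, Katsuda, Kurylev, Lassas and Taylor \cite{AKKLT} proved $C^{1,\alpha}$ precompactness for the members of $\mathcal A^{bdd}$ that also satisfy a Lipschitz bound on $H$, extending Anderson's theorem \cite{Anderson} for closed manifolds. The main result of Knox \cite[Theorem 5.1]{Knox} is that all of $\mathcal A^{bdd}$ is precompact in the strong $W^{1,p}$ topology for every $p>n$. This is Theorem \ref{main} below.

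The proofs in \cite{AKKLT} and \cite{Knox} work in boundary harmonic coordinates, where the metric solves a system with coupled Dirichlet and Neumann conditions. They bound the size of these coordinates by a blow-up argument, which needs boundary regularity, continuity of the boundary harmonic radius, and a rigidity theorem for the limit. The Neumann data for some components of the metric contain the gradient of another component. When $H$ is only bounded, Knox controls this gradient by layer potentials and nontangential maximal functions.

We avoid these steps by working on the double of $M$. The Gauss equation bounds the second fundamental form, so the singular part of the Ricci curvature of the double is the divergence of a bounded field. One integration of the Riccati equation shows that the double is $\eps$-close to Euclidean space in $C^0$ at a definite scale. On each smaller ball we replace the coordinates by harmonic functions, and we let $E$ be the scale-invariant $W^{1,2n}$ distance from their Gram matrix to the identity. Bochner's formula gives the implication
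\[
E\le\delta\ \text{ at scale } r/2\quad\Longrightarrow\quad E\le C(\delta^2+\eps)\ \text{ at scale } r .
\]
As $E$ is small at very small scales, it stays small up to the definite scale. Apart from textbook material, we quote two results, neither of which involves a boundary: Meyers' interior gradient estimate, and the existence of almost Euclidean charts on manifolds without boundary. A stronger form of the latter, from \cite{Anderson}, is also an input in \cite{Knox}.

Several of the ingredients have appeared before. Knox notes the bound on the second fundamental form for his classes with bounded sectional curvature, and he also deduces strong convergence from an energy estimate and interpolation. Czimek \cite{Czimek} uses the double in the rigidity step of a blow-up argument, and Huang and Yamaguchi \cite{HY} use equivariant convergence of doubles of extended manifolds; see also Wong \cite{Wong}. Integral bounds on the Hessian of a distance function along a geodesic appear in Dai--Wei \cite{DW} and Colding--Naber \cite{CN}. Applying Bochner's formula to harmonic replacements is a method of Cheeger and Colding \cite{CC}, and other approaches to the harmonic radius without boundary are in \cite{Portegies, HZ}. Patching charts through a Euclidean embedding goes back to Gromov \cite{Gromov}; see also \cite{GW}. What we add is the combination of the $C^0$ estimate on the double with the induction on scales.

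Section \ref{examples} has two examples that explain why the induction is needed. Section \ref{prelim} states the quoted results, proves Bochner's formula on the double, and reduces convergence to a statement about charts. Section \ref{comparison} proves the $C^0$ estimate, and Section \ref{compactness} proves the theorem.

\section{Examples}\label{examples}

The theory for closed manifolds does not apply directly to the double.

\begin{example}
Near the seam, the double of the flat unit disk has metric $dt^2+(1-|t|)^2ds^2$. Its curvature is a measure of mass $4\pi$ on $\{t=0\}$. Smoothing the metric in thinner and thinner strips therefore makes the curvature unbounded in $L^p$ for every $p>1$.
\end{example}

Fermi coordinates give no $W^{1,p}$ bound by themselves.

\begin{example}
For $k\ge2$, let $M_k\subset\R^2$ be bounded by the closed convex curve of length $2\pi$ with curvature $\kappa_k(s)=1+\frac12\cos ks$. These domains lie in one class $\mathcal A^{bdd}$. In Fermi coordinates their metrics are $dt^2+(1-t\kappa_k(s))^2ds^2$. For small $t$ the coefficients are uniformly close to the Euclidean ones, but the $L^p$ norms of their $s$-derivatives grow like $k$.
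\end{example}

\section{Preliminary Results}\label{prelim}

We write $B_r(y)$ for a Euclidean ball, $B_r=B_r(0)$, and $I$ for the identity matrix. In a chart we identify a metric with its matrix of components, and $|g-I|$ is the operator norm. The first quoted result is the $C^0$ part of the harmonic radius estimate of Anderson and Cheeger \cite{AC}; see \cite[Theorem 1.2]{Hebey} for the local form. In dimension one it is trivial.

\begin{theorem}\label{thm:AC}
Let $(N,g)$ be a smooth Riemannian manifold without boundary with $\Ric\ge-K$. Suppose that the ball of radius $s$ about $z$ has compact closure and that $\inj\ge s$ on it. For every $\eps>0$ there is a smooth chart centered at $z$, with image $B_r$, in which $|g-I|\le\eps$. The radius $r>0$ depends only on $\dim N$, $K$, $s$ and $\eps$.
\end{theorem}

We use three interior estimates for linear equations. Let $2\le q<\infty$, and let $D'\Subset D$ be concentric balls in $\R^n$. The constants depend on $n,q,D,D'$, the ellipticity constants, and the norm of the coefficients in the class named.

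\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} (Meyers \cite[Theorem 2]{Meyers}.) There is $\eps_{n,q}>0$ such that, if $A$ is measurable, $|A-I|\le\eps_{n,q}$, and $f\in W^{1,2}(D)$ solves $\partial_i(A^{ij}\partial_jf)=b+\partial_iY^i$, then
\[
\|f\|_{W^{1,q}(D')}\le C\big(\|f\|_{L^2(D)}+\|b\|_{L^n(D)}+\|Y\|_{L^\infty(D)}\big).
\]
\item\label{L2} (\cite[Theorems 8.8, 8.17, 9.11 and Lemma 9.16]{GT}.) If $g$ is a Lipschitz metric and $f\in W^{1,2}(D)$ solves $\Delta_gf=b$, then
\[
\|f\|_{W^{2,q}(D')}\le C\big(\|f\|_{L^2(D)}+\|b\|_{L^\infty(D)}\big).
\]
\item\label{L3} (Schauder; \cite[Theorems 6.2, 9.19 and 9.20]{GT}.) If $A\in C^{0,1/2}(D)$ and $f\in W^{2,n}_{loc}(D)$ solves $A^{ij}\partial_i\partial_jf=b$, then
\[
\|f\|_{C^{2,1/2}(D')}\le C\big(\|f\|_{L^2(D)}+\|b\|_{C^{0,1/2}(D)}\big).
\]
\end{enumerate}

\subsection{Harmonic functions on the double}

In the normal collar of $\partial M$ we have $g=dt^2+h_t$, where $t=\tau$ and $h=h_0$ is the boundary metric. Put $S_t=-\frac12\partial_th_t$. Then $S=S_0$ is the second fundamental form, and $\tr S=(n-1)H$.

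Let $X$ be the double of $M$, with the smooth structure given by the doubled collar. It carries a Lipschitz metric, still called $g$, equal to $dt^2+h_{|t|}$ near $\partial M$. The reflection $\sigma$ of $X$ is a smooth isometry with fixed set $\partial M$. A \emph{Fermi chart} is a chart $(x',t)$, where $x'$ is any smooth chart of $\partial M$. A smooth chart of $X$ is \emph{adapted} if it is a translate of a Fermi chart or if its domain misses $\partial M$.

By \ref{L2}, a weakly harmonic function $v$ on an open subset of $X$ is in $W^{2,q}_{loc}$ for all $q<\infty$, and hence is $C^1$. It is also smooth up to $\partial M$ from each side. Indeed, near a point of $\partial M$, its even and odd parts solve the homogeneous Neumann and Dirichlet problems on the smooth manifold $M$.

For a map $u=(u^1,\dots,u^n)$ with harmonic components, we write
\[
G^{ij}=\langle\nabla u^i,\nabla u^j\rangle
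\]
for the Gram matrix. We call $u$ a \emph{harmonic chart} if it is a $C^1$ diffeomorphism onto an open set. In that case $u^{-1}$ is also in $W^{2,q}_{loc}$, and the metric in this chart is $G^{-1}$. For $v=\tilde v\circ u$ the chain rule gives
\begin{equation}\label{eq:chain}
\nabla^2v=(\partial_i\partial_j\tilde v)\,du^i\otimes du^j+(\partial_i\tilde v)\,\nabla^2u^i,
\qquad \Delta v=G^{ij}\,\partial_i\partial_j\tilde v.
\end{equation}

\begin{lemma}[Bochner's formula on the double]\label{lem:bochner}
Suppose $|\Ric_M|\le\kappa$ and $|S|\le\kappa$. Let $D$ be a ball of radius at most $1$ in an adapted chart, with $|g-I|\le\frac12$ on $D$. Let $u$ be harmonic near $\overline D$, with $|\nabla u|\le\Lambda$ on $D$. Then each entry $f$ of $G$ is Lipschitz on $D$ and is a weak solution of
\[
\Delta f=b+\dv Y,\qquad |b|\le C\big(|\nabla^2u|^2+\kappa\Lambda^2\big),\qquad |Y|\le C\kappa\Lambda^2 .
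\]
Moreover, $\dv Y$ is a measure of total variation at most $C\kappa\Lambda^2$. Here $C=C(n)$.
\end{lemma}

\begin{proof}
Let $f=\langle\nabla v,\nabla w\rangle$, where $v,w$ are components of $u$. This function is continuous, and smooth up to $\partial M$ from each side. Away from $\partial M$, Bochner's formula says that $\Delta f$ equals
\[
b=2\langle\nabla^2v,\nabla^2w\rangle+2\Ric(\nabla v,\nabla w).
\]
Thus $\Delta f-b$ is the area measure of $\partial M$ multiplied by the jump $[f_t]$ across $t=0$.

On the two sides of $\partial M$, the equation $\Delta v=0$ reads $v_{tt}=\pm(\tr S)v_t-\Delta_hv$. Hence $[v_{tt}]=2(\tr S)v_t$, while $v$, $v_t$ and their tangential derivatives do not jump. The same holds for $w$. Differentiating $f=v_tw_t+h_{|t|}^{\alpha\beta}v_\alpha w_\beta$, we find
\[
[f_t]=4(\tr S)\,v_tw_t+4S^{\alpha\beta}v_\alpha w_\beta ,
\]
which is bounded by $C\kappa\Lambda^2$. Set $J(x')=\sqrt{\det h}\,[f_t]$ when $(x',0)\in D$, and $J(x')=0$ otherwise. Then $Y=(\det g)^{-1/2}J(x')\mathbf 1_{\{t>0\}}\partial_t$ satisfies $\dv Y=\Delta f-b$. If $D$ misses $\partial M$, take $Y=0$.
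\end{proof}

\subsection{Convergence Theory}

The next proposition is the usual passage from charts to diffeomorphisms. We keep track of the reflection, so that the diffeomorphisms preserve the boundary.

\begin{proposition}\label{prop:patch}
Let $\mathcal G$ be a set of metrics $\gamma$ on $B_3$ with $\frac12I\le\gamma\le2I$, precompact in $W^{1,p}(B_3)$ for every $p<\infty$. Let $(M_k,g_k)$ be smooth, compact, connected $n$-manifolds with nonempty boundary and uniformly bounded diameter. Suppose that every point of every double $X_k$ is the center of a harmonic chart with image $B_3$ in which $g_k\in\mathcal G$.

Then, along a subsequence, there are a smooth compact manifold with boundary $M$ and diffeomorphisms $F_k:M\to M_k$ such that, for all $p<\infty$, the $F_k$ are of class $W^{2,p}$ and $F_k^*g_k$ converges to a metric in $W^{1,p}(M)$.
\end{proposition}

\begin{proof}
In each chart, $B_1$ contains the metric ball of radius $\frac12$ about the center, and it is covered by $c(n)$ metric balls of radius $\frac14$. Since $X_k$ is a length space, induction on $j$ shows that a metric ball of radius $j/4$ is covered by $c(n)^j$ balls of radius $\frac14$. So there are charts $u_{k,1},\dots,u_{k,m}$, with $m$ independent of $k$, such that the sets $u_{k,a}^{-1}(B_1)$ cover $X_k$. Add the charts $u_{k,m+a}=u_{k,a}\circ\sigma_k$. Let $\gamma_{k,a}\in\mathcal G$ be the metric in the chart $u_{k,a}$.

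Fix a round sphere $\mathbb S\subset\R^{n+1}$ through $0$, and a smooth map $\beta:\R^n\to\mathbb S$ that vanishes outside $B_2$ and takes $B_2$ diffeomorphically onto $\mathbb S\setminus\{0\}$. Extending each block by zero, define
\[
\Phi_k=(\beta\circ u_{k,1},\dots,\beta\circ u_{k,2m}):X_k\to(\R^{n+1})^{2m}.
\]
Then $\Phi_k\circ\sigma_k=T\circ\Phi_k$, where $T$ exchanges the first $m$ blocks with the last $m$.

The set $\mathcal G$ is bounded in $C^{0,1/2}$ and $\beta$ is supported in $\overline B_2$. So \eqref{eq:chain}, applied to each block in its own chart, bounds $\Delta\Phi_k$ in $C^{0,1/2}(X_k)$. By \eqref{eq:chain} and \ref{L3}, the maps $\varphi_{k,a}=\Phi_k\circ u_{k,a}^{-1}$ are then bounded in $C^{2,1/2}(B_2)$. Pass to a subsequence along which $\varphi_{k,a}\to\varphi_a$ in $C^2(\overline B_2)$ and $\gamma_{k,a}\to\gamma_a$ in every $W^{1,p}(B_3)$.

The sets $\Phi_k(X_k)$ converge in the Hausdorff distance to $\Sigma=\bigcup_a\varphi_a(\overline B_1)$, which is therefore compact, connected and $T$-invariant. The part of $\Phi_k(X_k)$ where the $a$-th block is nonzero is $\varphi_{k,a}(B_2)$, a graph over $\mathbb S\setminus\{0\}$. In the limit, the corresponding open part of $\Sigma$ is the graph $\varphi_a(B_2)$. Thus $\Sigma$ is a closed $C^2$ submanifold, parametrized by the maps $\varphi_a|_{B_2}$.

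Approximate the normal spaces of $\Sigma$ by a $T$-equivariant $C^2$ field of planes $V_y$. (Smooth the normal projections, average over $T$, and take the spectral subspace for the eigenvalues near $1$.) By the inverse function theorem, $\pi(y+v)=y$ for small $v\in V_y$ defines a $C^2$ retraction of a neighborhood of $\Sigma$ onto $\Sigma$, and $\pi$ commutes with $T$. In charts, the map $\pi\circ\Phi_k:X_k\to\Sigma$ is
\[
\psi_{k,a}=\varphi_a^{-1}\circ\pi\circ\varphi_{k,a},
\]
which tends to the identity in $C^2$ on compact subsets of $B_2$. For large $k$, the map $\pi\circ\Phi_k$ is therefore a local diffeomorphism, and it is onto because $\Sigma$ is connected.

It is also injective for large $k$. Otherwise there are points $x_k\ne x_k'$ with the same image, and along a subsequence $\Phi_k(x_k)$ and $\Phi_k(x_k')$ tend to one point $\varphi_a(z)$ with $z\in\overline B_1$. The $a$-th block shows that $x_k$ and $x_k'$ lie in the $a$-th chart, with coordinates tending to $z$. This is impossible, since $\psi_{k,a}$ is injective on $B_{3/2}$ for large $k$.

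Let $F_k=(\pi\circ\Phi_k)^{-1}$. On $B_{3/2}$ we have $F_k\circ\varphi_a=u_{k,a}^{-1}\circ\psi_{k,a}^{-1}$, and $\psi_{k,a}^{-1}$ tends to the identity in $C^2$. Hence $F_k$ is of class $W^{2,p}$, and
\[
\varphi_a^*F_k^*g_k=(\psi_{k,a}^{-1})^*\gamma_{k,a}\longrightarrow\gamma_a\quad\text{in }W^{1,p}(B_{3/2}).
\]

Finally, $F_k\circ T=\sigma_k\circ F_k$. So the fixed set of $T$ in $\Sigma$ is $F_k^{-1}(\partial M_k)$, and its complement has two components. Let $M$ be the closure of one of them. At a fixed point, orthogonal projection to the tangent space is a $C^2$ chart of $\Sigma$ in which $T$ is a linear reflection. Thus $M$ is a $C^2$ manifold with boundary, and it has a compatible smooth structure \cite[Theorem 5.11]{Munkres}. Replacing $F_k$ by $\sigma_k\circ F_k$ if necessary, which does not change $F_k^*g_k$, we get $F_k(M)=M_k$.
\end{proof}

\section{Comparison Theory}\label{comparison}

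From now on $(M,g)\in\mathcal A^{bdd}$ and $X$ is its double. Constants $C,C_1,C_2$ depend only on the class.

\begin{lemma}\label{lem:collar}
We have $|S|\le C$, and $e^{-C\sqrt t}\,h\le h_t\le e^{C\sqrt t}\,h$ for $0\le t\le i_0/4$.
\end{lemma}

\begin{proof}
The first bound follows from the traced Gauss equation
\[
|S|^2=(n-1)^2H^2+\operatorname{scal}_M-2\Ric_M(\partial_t,\partial_t)-\operatorname{scal}_{\partial M}.
\]
Along a normal geodesic, $\theta=\tr S_t$ satisfies the Riccati equation $\theta'=|S_t|^2+\Ric(\partial_t,\partial_t)$, and $\theta^2\le(n-1)|S_t|^2$. Put $\ell=i_0/2$ and $\zeta=1-t/\ell$. Multiplying by $\zeta^2$ and integrating by parts gives
\begin{align*}
\int_0^\ell\zeta^2|S_t|^2\,dt&\le K_0\ell-\theta(0)+\frac2\ell\int_0^\ell\zeta\theta\,dt\\
&\le K_0\ell+(n-1)H_0+\frac{2(n-1)}{\ell}+\frac12\int_0^\ell\zeta^2|S_t|^2\,dt .
\end{align*}
Hence $\int_0^{i_0/4}|S_t|^2\,dt\le C$. For a nonzero vector $V$ tangent to $\partial M$ we have $|\partial_t\log h_t(V,V)|\le2|S_t|$, and the Cauchy--Schwarz inequality finishes the proof.
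\end{proof}

\begin{definition}
Let $0<\eps\le\frac12$. An \emph{$\eps$-ball} is a coordinate ball $B_r(y)$ with $r\le\eps$, whose closure lies in an adapted chart of $X$, and on which $|g-I|\le\eps$.
\end{definition}

Every coordinate ball contained in an $\eps$-ball is again an $\eps$-ball.

\begin{proposition}\label{prop:C0}
For each $\eps\in(0,\frac12]$ there is $R>0$, depending only on $\eps$ and the class, such that every point of $X$ is the center of an $\eps$-ball of radius $R$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:AC} to $\partial M$, with $\eps/2$ in place of $\eps$. By Lemma \ref{lem:collar}, there is a uniform $s\in(0,\eps]$ such that each point of $\partial M$ is the center of a Fermi chart with $|g-I|\le\eps$ on $\{|x'|<3s,\ |t|<3s\}$. This gives $\eps$-balls of radius $s$ about all points within distance $s$ of $\partial M$. The injectivity radius is uniformly bounded below on $\{\tau\ge s/2\}$. So Theorem \ref{thm:AC}, applied to $M\setminus\partial M$ and its mirror image, handles the remaining points.
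\end{proof}

\section{The Compactness Theorem}\label{compactness}

We first deduce the theorem from Propositions \ref{prop:induction} and \ref{prop:strong}, and then prove these two propositions.

\begin{theorem}[Knox]\label{main}
Let $(M_k,g_k)$ be a sequence in $\mathcal A^{bdd}$. Along a subsequence, there are a smooth compact manifold with boundary $M$, a metric $g$ on $M$, and diffeomorphisms $F_k:M\to M_k$ such that, for every $n<p<\infty$,
\[
g\in W^{1,p},\qquad F_k\in W^{2,p},\qquad F_k^*g_k\to g\ \text{ strongly in }W^{1,p}(M).
\]
In particular, $F_k^*g_k\to g$ in $C^{0,\alpha}(M)$ for every $0<\alpha<1$.
\end{theorem}

\begin{proof}
Take $\eps$ from Proposition \ref{prop:induction} and $R$ from Proposition \ref{prop:C0}. Each point of each double $X_k$ is the center of an $\eps$-ball of radius $R$. By Proposition \ref{prop:strong}, it is the center of a harmonic chart with image $B_{1/16}$ in which $R^{-2}g_k$ lies between $\frac12I$ and $2I$, and these metrics form a precompact set in every $W^{1,p}(B_{1/16})$. Multiply the charts by $48$ and apply Proposition \ref{prop:patch} to the metrics $(48/R)^2g_k$. The last assertion follows from Morrey's inequality.
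\end{proof}

Let $B=B_r(y)$ be an $\eps$-ball with coordinates $x$. To \emph{normalize} $B$ is to replace $x$ by $(x-y)/r$ and $g$ by $r^{-2}g$. Then $B=B_1$, and since $r\le\eps$, Lemma \ref{lem:collar} gives
\begin{equation}\label{eq:small}
|g-I|\le\eps,\qquad|\Ric_M|\le C\eps,\qquad|S|\le C\eps .
\end{equation}
The \emph{harmonic replacement} of $x$ is the solution of $\Delta u=0$ with $u-x\in W^{1,2}_0(B_1)$. The matrix $A=\sqrt{\det g}\,g^{-1}$ satisfies $|A-I|\le C\eps$. Testing the equation
\[
\partial_i\big(A^{ij}\partial_j(u-x)\big)=\partial_i\big((I-A)^{ij}\partial_jx\big)
\]
with $u-x$ yields
\begin{equation}\label{eq:energy}
\|u-x\|_{W^{1,2}(B_1)}\le C\eps .
\end{equation}
The Gram matrix of $u$ is $G=Du\,g^{-1}Du^{\mathsf T}$, where $Du$ is the Jacobian matrix. In the normalized coordinates, define
\[
E(B)=\|G-I\|_{W^{1,2n}(B_{1/4})}.
\]

\begin{lemma}\label{lem:good}
There is $\delta_0=\delta_0(n)\in(0,\frac12]$ with the following property. Let $\eps\le\delta\le\delta_0$, and let $B$ be a normalized $\eps$-ball with $E(B)\le\delta$.
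\begin{enumerate}[label=(\roman*)]
\item On $B_{1/4}$ we have $\frac12I\le G\le2I$, and $Du$ and $(Du)^{-1}$ have operator norm at most $\frac32$. Also $\|\nabla^2u\|_{L^{2n}(B_{1/4})}\le C\delta$.
\item The map $u-u(0)$ is a harmonic chart from an open set $U$ onto $B_{1/8}$, where $B_{1/32}\subset U\subset B_{1/4}$.
\item Every harmonic function $v$ on $B_1$ satisfies
\[
\|\nabla v\|_{L^\infty(B_{1/32})}+\|\nabla^2v\|_{L^{2n}(B_{1/32})}\le C\|v\|_{L^2(B_1)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Morrey's inequality gives $\|G-I\|_{C^{0,1/2}(B_{1/4})}\le C\delta$, which implies the pointwise bounds in (i). The Hessian bound then follows from the identity
\[
2\nabla^2u^k(\nabla u^i,\nabla u^j)=\langle\nabla u^i,\nabla G^{jk}\rangle+\langle\nabla u^j,\nabla G^{ik}\rangle-\langle\nabla u^k,\nabla G^{ij}\rangle .
\]

For (ii), subtract $u(0)$ from $u$. By (i), $u$ is a local diffeomorphism on $B_{1/4}$, and every radial segment in $B_{1/8}$ lifts to a path from $0$ of length less than $3/16<1/4$. These lifts define a $C^1$ map $\phi:B_{1/8}\to B_{1/4}$ with $\phi(0)=0$ and $u\circ\phi=\mathrm{id}$. Let $U$ be its image. Since $u(B_{1/32})\subset B_{1/16}$, uniqueness of lifts gives $\phi\circ u=\mathrm{id}$ on $B_{1/32}$, so $B_{1/32}\subset U$.

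For (iii), the function $\tilde v=v\circ\phi$ solves $(G^{ij}\circ\phi)\,\partial_i\partial_j\tilde v=0$, and $G\circ\phi$ is bounded in $C^{0,1/2}(B_{1/8})$. By \ref{L3}, $\|\tilde v\|_{C^2(B_{1/16})}\le C\|v\|_{L^2(B_1)}$. Now use \eqref{eq:chain} and (i).
\end{proof}

\begin{proposition}[Induction on scales]\label{prop:induction}
There are $0<\eps\le\delta\le\delta_0$, depending only on the class, such that $E(B)\le\delta$ for every $\eps$-ball $B$.
\end{proposition}

\begin{proof}
Let $\eps\le\delta\le\delta_0$, with $\eps$ small enough that \ref{L1} applies to $A$ with $q=2n$. The constants below do not depend on $\eps$ or $\delta$.

\emph{The inductive step.} Let $B$ be an $\eps$-ball, and suppose that $E(B')\le\delta$ for all balls $B'\subset B$ of half its radius. Normalize $B$, and let $u$ be the harmonic replacement of $x$. For $y\in B_{1/2}$, let $u'$ be the harmonic replacement of $x$ on $B'=B_{1/2}(y)$. By \eqref{eq:energy} on $B$ and on $B'$,
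\[
\|u-u'\|_{L^2(B')}\le C\eps .
\]
Apply Lemma \ref{lem:good} to $B'$, using (i) for $u'$ and (iii) for $u-u'$. This bounds $\nabla u$ by $C$ in $L^\infty(B_{1/64}(y))$, and $\nabla^2u$ by $C(\delta+\eps)\le2C\delta$ in $L^{2n}(B_{1/64}(y))$. A fixed number of these balls cover $B_{1/2}$, so
\begin{equation}\label{eq:rough}
\|\nabla u\|_{L^\infty(B_{1/2})}\le C,\qquad\|\nabla^2u\|_{L^{2n}(B_{1/2})}\le C\delta .
\end{equation}
In particular $|G-I|\le C(\eps+|Du-I|)$ on $B_{1/2}$.

Let $f$ be an entry of $G-I$. By Lemma \ref{lem:bochner}, with the volume density absorbed into $b$ and $Y$, it solves $\partial_i(A^{ij}\partial_jf)=b+\partial_iY^i$ on $B_{1/2}$. By \eqref{eq:small}, \eqref{eq:energy} and \eqref{eq:rough}, on this ball
\[
\|f\|_{L^2}\le C\eps,\qquad\|b\|_{L^n}\le C(\delta^2+\eps),\qquad\|Y\|_{L^\infty}\le C\eps .
\]
Hence \ref{L1} gives
\begin{equation}\label{eq:step}
E(B)\le C_1(\delta^2+\eps).
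\end{equation}

\emph{Very small balls.} Fix an $\eps$-ball $B^*$ of radius $r^*$, and let $L<\infty$ be the Lipschitz constant of $g$ on it. Let $B\subset B^*$ have radius $r$ with $Lr\le1$. After normalizing $B$, the metric has Lipschitz constant at most $Lr$, so $|\Delta(u-x)|=|\Delta x|\le CLr$. By \ref{L2} and \eqref{eq:energy}, $Du-I$ has norm at most $C(\eps+Lr)$ in the algebra $W^{1,2n}(B_{1/4})$. The same is true of $g^{-1}-I$. Therefore
\begin{equation}\label{eq:base}
E(B)\le C_2(\eps+Lr).
\end{equation}

\emph{Conclusion.} Choose $\delta\le\delta_0$ with $C_1\delta\le\frac12$. Then choose $\eps$ as above with $\max\{C_1,C_2\}\,\eps\le\delta/2$. By \eqref{eq:base}, when $j$ is large, $E\le\delta$ for all balls of radius $2^{-j}r^*$ in $B^*$. By \eqref{eq:step}, this statement for $j$ implies the same statement for $j-1$. So $E(B^*)\le\delta$. The constant $L$, which is not uniform over the class, only decides where the induction starts.
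\end{proof}

\begin{proposition}[Strong convergence in charts]\label{prop:strong}
Let $\eps$ be as in Proposition \ref{prop:induction}. On every normalized $\eps$-ball, $u-u(0)$ restricts to a harmonic chart with the same center and with image $B_{1/8}$, in which the metric lies between $\frac12I$ and $2I$. The metrics obtained in this way from all members of $\mathcal A^{bdd}$ form a precompact subset of $W^{1,p}(B_{1/16})$ for every $p<\infty$.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{prop:induction} and Lemma \ref{lem:good}. Take a sequence of such charts, and regard the Gram matrices $G_k$ as functions of the harmonic coordinates on $B_{1/8}$. They are bounded in $W^{1,2n}$, because the changes of coordinates are uniformly bi-Lipschitz. So a subsequence converges uniformly and weakly in $W^{1,2n}$, and the matrices $A_k=(\det G_k)^{-1/2}G_k$ converge uniformly.

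Let $f_k$ be a fixed entry of $G_k$, with limit $f$. Apply Lemma \ref{lem:bochner} on $B_{1/4}$ in the original coordinates, with the bounds of Lemma \ref{lem:good}(i), and write the resulting equation in harmonic coordinates:
\[
\partial_i(A_k^{ij}\partial_jf_k)=b_k+\partial_iY_k^i=:\mu_k .
\]
Here $b_k$ is bounded in $L^n$, $Y_k$ is bounded in $L^\infty$, and the measures $\mu_k$ have bounded total variation.

Let $0\le\eta\in C_c^\infty(B_{1/8})$ and $w_k=f_k-f$. Testing the equation with $\eta w_k\in W^{1,2}\cap C_c$ gives
\[
\int\eta A_k^{ij}\partial_iw_k\,\partial_jw_k
=-\int\eta w_k\,d\mu_k-\int w_kA_k^{ij}\partial_i\eta\,\partial_jf_k-\int\eta A_k^{ij}\partial_iw_k\,\partial_jf .
\]
The first two terms on the right tend to zero because $w_k\to0$ uniformly. The third does so because $\partial w_k\rightharpoonup0$ in $L^2$ and $A_k$ converges uniformly. Thus $f_k\to f$ in $W^{1,2}(B_{1/16})$.

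The $A_k$ are equicontinuous. So for each $q<\infty$, estimate \ref{L1} applies on balls of a fixed small radius after a linear change of variables, and it bounds $f_k$ in $W^{1,q}(B_{1/16})$. By H\"older's inequality, $f_k\to f$ in $W^{1,p}(B_{1/16})$ for all $p<\infty$. The metrics $G_k^{-1}$ then converge in the same spaces.
\end{proof}

\begin{remark}
The curvature of $\partial M$ entered only through the Gauss equation and Theorem \ref{thm:AC}, and both need only a lower bound. Theorem \ref{main} therefore remains true when $|\Ric_{\partial M}|\le K_0$ is weakened to $\Ric_{\partial M}\ge-K_0$.
\end{remark}

\end{document}
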